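\documentclass{amsart}

\usepackage{amsthm,amssymb,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathsf{R}Hom}}
\newcommand{\RG}{\mathsf{R}\Gamma_{\mathfrak m}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Spec}{\operatorname{Spec}}
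\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\ee}{{}^{e}\!}
\newcommand{\vv}{\operatorname{v}}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\sfD}{\mathsf D}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp Frobenius tests]{Sharp Frobenius tests for finite flat dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Noetherian local ring of prime characteristic and dimension $d\ge 2$. It is shown that $d-1$ consecutive vanishings of $\Tor_i^R(\ee R,M)$, for one sufficiently large $e$, force an arbitrary module $M$ to have finite flat dimension, unless $R$ belongs to an explicit class of rings of depth at most one. For every ring in that class exactly $d$ vanishings are needed, and one large $e$ is again enough. This improves theorems of Funk and Marley and, for finitely generated modules over Cohen-Macaulay rings, of Koh and Lee and of Miller. The number $d-1$ cannot be lowered, even for Gorenstein isolated singularities. Nor can the lower bound on $e$ be dropped: for each $e$ we construct an Artinian ring over which $\ee R$ is not Tor-rigid, settling a question of Dao, Li and Miller.
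\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm,k)$ be a commutative Noetherian local ring of prime characteristic $p$ and dimension $d$, and write $\ee R$ for $R$ with scalars restricted along the $e$th power of Frobenius. By theorems of Peskine and Szpiro \cite{PS} and Herzog \cite{He}, a finitely generated module $M$ has finite projective dimension precisely when $\Tor_i^R(\ee R,M)=0$ for all $i,e>0$. Much less vanishing is enough. Koh and Lee \cite{KL} showed that one large $e$ and $\depth R+1$ consecutive values of $i$ suffice, and over a Cohen-Macaulay ring of positive dimension $d$ values suffice \cite{KL,Mi}. Over a complete intersection any one pair $(i,e)$ will do \cite{AM}. Dao, Li and Miller \cite{DLM} found Gorenstein rings of dimension at least three over which a single vanishing is not enough. They left open whether this can happen over an Artinian ring, or for a module of finite length.

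Marley and Webb \cite{MW} extended the theorems of Peskine-Szpiro and Herzog to arbitrary modules and flat dimension. Dailey, Iyengar and Marley \cite{DIM} then showed that $d+1$ consecutive vanishings for infinitely many $e$ suffice. They obtained the same for one large $e$ when $R$ is Cohen-Macaulay, and report that Avramov and Iyengar removed that hypothesis. Funk and Marley \cite{FM} lowered $d+1$ to $d$ when $d>0$, using infinitely many $e$ in general and one $e\ge\log_pe(R)$ when $R$ is Cohen-Macaulay of multiplicity $e(R)$. Recently Celikbas, Sadeghi and Yao \cite{CSY} extended the Cohen-Macaulay case to Frobenius pushforwards of Cohen-Macaulay modules with full support, still with $d$ vanishings.

Here we show that one large $e$ suffices over every ring, and we determine the rings over which $d$ can be lowered to $d-1$. Let $\widetilde R$ be the completion of the strict henselization of $R$. When $d\ge2$, we call $R$ \emph{exceptional} if $\widetilde R$ has a nonzero ideal $I$ such that $I/I^2$ has finite length and $\widetilde R/I$ is Cohen-Macaulay of dimension $d$. The typical example is the union of two $d$-planes meeting in a point. Exceptional rings have depth at most one, so no Cohen-Macaulay ring and no normal ring is exceptional.

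\begin{theorem}\label{main}
Let $R$ be a local ring of prime characteristic and dimension $d$. Set
$$r=\begin{cases} d-1&\text{if $d\ge 2$ and $R$ is not exceptional,}\\ \max\{1,d\}&\text{otherwise.}\end{cases}$$
There is an integer $e_0$, depending only on $R$, such that for every $R$-complex $M$ with $\hh_*(M)$ bounded above the following are equivalent:
\begin{enumerate}[(a)]
\item $\fd_RM<\infty$;
\item for some $e\ge e_0$ and some $t>\sup\hh_*(M)$ one has $\Tor_i^R(\ee R,M)=0$ for $t\le i\le t+r-1$.
\end{enumerate}
\end{theorem}

For instance, over a two-dimensional Cohen-Macaulay ring a single vanishing suffices. The next result shows that each restriction in Theorem \ref{main} is needed.

\begin{theorem}\label{sharp}
Fix a prime $p$. All rings below have characteristic $p$.
\begin{enumerate}[(a)]
\item Every exceptional ring $R$ has a module $M$ of infinite flat dimension with $\Tor_i^R(\ee R,M)=0$ for $1\le i\le d-1$ and all $e\ge1$.
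\item For each $d\ge3$ there are a $d$-dimensional Gorenstein isolated singularity $R$ and a finitely generated module $M$ of infinite projective dimension with $\Tor_i^R(\ee R,M)=0$ for $1\le i\le d-2$ and all $e\ge1$.
\item For each $e\ge1$ there are an Artinian local ring $R$ and a finitely generated module $M$ with $\Tor_1^R(\ee R,M)=0$ and $\Tor_2^R(\ee R,M)\ne0$.
\end{enumerate}
\end{theorem}

Part (c) answers both questions of \cite{DLM} mentioned above. We do not give a formula for $e_0$. In particular, we do not know whether the bound $\log_pe(R)$ of \cite{FM} works for $d-1$ vanishings over Cohen-Macaulay rings.

As in \cite{FM}, we argue first with injective dimension and then dualize. Section 3 treats $d$ vanishings. The main new argument is in Section 4, where we compare the images of $\Tor_d^R(V,M)\to\Tor_d^R(k,M)$ as $V$ runs through the normalizations of the curves in $\Spec R$. Sections 5 and 6 prove Theorem \ref{sharp}.

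\section{Preliminaries}

All local rings are commutative Noetherian of characteristic $p$, and $q$ always stands for $p^e$. For an $R$-complex $X$ we let $\ee X$ be its restriction of scalars along $a\mapsto a^q$. This is an exact functor, so it acts on the derived category $\sfD(R)$. The ring $R$ is \emph{$F$-finite} if $\ee R$ is a finitely generated module. We follow \cite{AF} for homological dimensions of complexes, and put $(-)^{\vv}=\Hom_R(-,E_R(k))$.

\begin{remark}\label{facts}
We use the following standard facts about modules $M$ and $N$. For (a) and (b) see \cite[Section 2]{FM}, and for (c) see \cite{B}.
\begin{enumerate}[(a)]
\item One has $\Ext^i_R(X,M^{\vv})\cong\Tor_i^R(X,M)^{\vv}$, and $\Tor_i^R(X,N^{\vv})\cong\Ext_R^i(X,N)^{\vv}$ when $X$ is finitely generated. Also $\fd_RM=\id_RM^{\vv}$ and $\id_RN=\fd_RN^{\vv}$.
\item If $R\to S$ is flat and local, then $\fd_RM=\fd_S(M\otimes_RS)$ and $\Tor_i^S(\ee S,M\otimes_RS)\cong\Tor_i^R(\ee R,M)\otimes_{\ee R}\ee S$.
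\item If $\id_RN<\infty$, then $\id_RN\le\dim R$.
\item If $J$ is a minimal injective resolution of $N$, then $F=J^{\vv}$ is a flat resolution of $N^{\vv}$, and $X\otimes_RF\cong\Hom_R(X,J)^{\vv}$ for finitely generated $X$. In particular $k\otimes_RF$ has zero differential.
\item If $J'$ is an $\fm$-torsion injective module, then $(J')^{\vv}$ is a product of copies of $\widehat R$. For finitely generated $X$, the module $X\otimes_R(J')^{\vv}$ is therefore a product of copies of $\widehat X$, and so is $\fm$-adically separated.
\end{enumerate}
\end{remark}

The first lemma is the depth argument from the proof of \cite[Theorem 1.1]{DIM}, run in the opposite direction.

\begin{lemma}\label{descent}
Let $R$ be $F$-finite and let $I=(0\to I^0\to\cdots\to I^n\to0)$ be a complex of injective modules. If $\Hom_R(\ee R,I)$ is exact in positive degrees, then so is $I$.
\end{lemma}

\begin{proof}
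The complex $G=I^{\vv}$ is a bounded complex of flat modules, and $\hh_i(\ee R\otimes_RG)=0$ for $i>0$. Suppose $s=\sup\hh_*(G)>0$. Localizing $G$ at an associated prime of $\hh_s(G)$, we may assume that $\depth G=-s$, where $\depth X=\inf\{i\mid\Ext^i_R(k,X)\ne0\}$. For every module $L$,
$$\RHom_R(k,L\otimes_RG)\simeq\RHom_R(k,L)\otimes_k(k\otimes_RG).$$
Since $R$ and $\ee R$ have equal depth, it follows that $\depth(\ee R\otimes_RG)=-s<0$. This is impossible for a complex whose homology lies in degree zero.
\end{proof}

Write $\widehat R=k[[X_1,\dots,X_n]]/\fa$, and let $\kappa\subseteq\overline k$ be the separable and algebraic closures of $k$. Then $\widetilde R\cong\kappa[[X]]/\fa\kappa[[X]]$, and we set $R'=\overline k[[X]]/\fa\overline k[[X]]$. The maps $R\to\widetilde R\to R'$ are flat, $\fm$ generates both maximal ideals, and $R'$ is $F$-finite.

If $\depth R\ge2$, then the punctured spectrum of $\widetilde R$ is connected, by Hartshorne's connectedness theorem. An ideal $I$ as in the definition of an exceptional ring localizes to the zero ideal or the unit ideal at each nonmaximal prime. It would therefore have finite length, and hence be zero. So exceptional rings have depth at most one.

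\begin{lemma}\label{components}
Let $\widetilde U$ and $U'$ be the punctured spectra of $\widetilde R$ and $R'$. If $d>0$, every open and closed subset of $U'$ is the preimage of an open and closed subset of $\widetilde U$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in\Gamma(U',\mathcal O)$ be idempotent. Its class in $\hh^1_\fm(R')=\hh^1_\fm(\widetilde R)\otimes_\kappa\overline k$ is fixed by Frobenius. As $\overline k/\kappa$ is purely inseparable, this class lies in $\hh^1_\fm(\widetilde R)$. Lift it to $u\in\Gamma(\widetilde U,\mathcal O)\subseteq\Gamma(U',\mathcal O)$. Then $u^p-u$ is the image of some $b\in\widetilde R$, and Hensel's lemma gives $a\in\widetilde R$ with $a^p-a=b$. Replacing $u$ by $u-a$, we get $u^p=u$. Now $\varepsilon-u$ is a root of $X^p-X$ in the image of $R'$, which is a local ring. Hence $\varepsilon-u\in\mathbb F_p$ and $\varepsilon\in\Gamma(\widetilde U,\mathcal O)$.
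\end{proof}

\section{The general case}

To work with a single $e$, we need to bound the invariant of Koh and Lee over all localizations of $R$. Such a bound is described as unknown in general in \cite[Section 2]{CSY}. The excellent case is all we require.

\begin{lemma}\label{uniform}
Let $R$ be excellent. There is an integer $c$ such that for each $\fp\in\Spec R$ there is a maximal $R_\fp$-regular sequence $\bx$ satisfying:
\begin{enumerate}[(a)]
\item $\Soc(R_\fp/(\bx))\not\subseteq\fp^c(R_\fp/(\bx))$;
\item $\fp^cR_\fp\subseteq(\bx)$ if $R_\fp$ is Cohen-Macaulay.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions persist when $c$ grows. By Noetherian induction, it suffices to find for each prime $P$ one $c$ that works on a nonempty open subset of $V(P)$.

Choose $\bx$ in $P$ forming a maximal $R_P$-regular sequence, and set $A=R/(\bx)$. Choose $a\in A$ giving a nonzero socle element of $A_P$, and $c$ with $a\notin P^cA_P$. If $R_P$ is Cohen-Macaulay, require also $P^cA_P=0$. After inverting an element outside $P$, we may assume the following:
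\begin{itemize}
\item $\bx$ is $R$-regular, $Pa=0$, and $R/P$ is regular;
\item $P^cA=0$ if $R_P$ is Cohen-Macaulay;
\item all quotients in the $P$-adic filtrations of $A$ and of $B=A/(P^cA+Aa)$ are projective over $R/P$.
\end{itemize}
The last item is generic freeness, applied to the associated graded rings. The sequence
$$0\to R/P\xrightarrow{\ a\ }A/P^cA\to B\to0$$
is exact, because the first map is injective at $P$.

Localize at a prime $\fp\supseteq P$, and let $\by$ lift a regular system of parameters of $R/P$. Then $\by$ has no higher Koszul homology on $B$ or on any $A/P^iA$. By Krull's intersection theorem it has none on $A$, so $\bx,\by$ is a regular sequence. The displayed sequence stays exact modulo $\by$, and $\fp=P+(\by)$. Thus $a$ is a socle element of $A/(\by)$ outside $\fp^c(A/(\by))$. This proves that $\bx,\by$ is maximal and satisfies (a). If $R_\fp$ is Cohen-Macaulay then so is $R_P$, and (b) follows.
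\end{proof}

In the next proof, Case 1 is the argument of Koh and Lee, and Case 2 is a shortened form of the proof of \cite[Theorem 3.1]{FM}.

\begin{proposition}\label{general}
Let $R$ be a complete local ring with perfect residue field, let $c$ be as in Lemma \ref{uniform}, and suppose $q\ge c$. Let $r\ge1$, and let $N$ be a module with $\Ext^i_R(\ee R,N)=0$ for $1\le i\le r$. Then $\id_{R_\fp}N_\fp<\infty$ for every prime $\fp$ of height at most $r$.
\end{proposition}

\begin{proof}
We use induction on the height $h$ of $\fp$. As $R$ is $F$-finite, the vanishing localizes, and we now write $(R,\fm,k)$ and $N$ for the localizations at $\fp$. Let $J$ be a minimal injective resolution of $N$ and put $n=\max\{1,h\}$. By induction and Remark \ref{facts}(c), $J^n$ is $\fm$-torsion. Let $x_1,\dots,x_s$ be given by Lemma \ref{uniform}, and set $Y_j=\ee(R/(x_1,\dots,x_j))$. The exact sequences $0\to Y_{j-1}\xrightarrow{x_j}Y_{j-1}\to Y_j\to0$ show that
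$$\Ext^i_R(Y_j,N)=0\quad\text{for } j<i\le n.$$

\smallskip\noindent
{\it Case 1:} $s<n$. A socle element of $R/(\bx)$ outside $\fm^{[q]}(R/(\bx))$ spans a copy of $k$ in $Y_s$ that is not contained in $\fm Y_s$. So $k$ is a direct summand of $Y_s$. Hence $\Ext^n_R(k,N)=0$, and $J^n=0$.

\smallskip\noindent
{\it Case 2:} $s=h=n$. Put $F=J^{\vv}$, and let $Z_j$ be the module of cycles in $Y_j\otimes F_h$. Suppose that $Z_{j-1}\subseteq x_j(Y_{j-1}\otimes F_h)$. Since $x_j$ is regular on $Y_{j-1}\otimes F_{h-1}$, we get $Z_{j-1}=x_jZ_{j-1}$, and then $Z_{j-1}=0$ by Remark \ref{facts}(e).

The supposed inclusion holds for $j=h$, because $Z_{h-1}$ consists of boundaries and $\fm Y_{h-1}\subseteq x_hY_{h-1}$. It holds for $j<h$ as soon as $Z_j=0$. Thus $Z_0=0$, so $\Hom_R(\ee R,J^{\le h})$ is exact in positive degrees. By Lemma \ref{descent}, $J^{\le h}$ is an injective resolution of $N$.
\end{proof}

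\section{The non-exceptional case}

Until the proof of Theorem \ref{main}, we assume that $R$ is complete, $k$ is algebraically closed, and $d\ge2$. We identify $\ee k$ with $k$ as an $R$-algebra.

Let $U_1,\dots,U_n$ be the connected components of the punctured spectrum $U$, and let $R_l$ be the image of $R\to\Gamma(U_l,\mathcal O)$. The ring $R_l$ has positive depth, agrees with $R$ on $U_l$, and vanishes on $U\setminus U_l$. By a \emph{curve} we mean a prime $\gamma$ with $\dim R/\gamma=1$. The normalization $V_\gamma$ of $R/\gamma$ is a discrete valuation ring, finite over $R$, with residue field $k$.

We consider modules $M$ such that
\begin{equation}\label{vanish}
\Tor_i^R(\ee R,M)=0\quad\text{for }1\le i\le d-1.
\end{equation}
Set $T(-)=\Tor_d^R(-,M)$. If $\fm L=0$, there is a natural isomorphism $T(L)\cong L\otimes_kT(k)$. Define subspaces of $T(k)$ by
$$K=\im\big(T(\ee R)\to T(k)\big),\qquad K_\gamma=\im\big(T(V_\gamma)\to T(k)\big).$$
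Fix a curve $\gamma_l\in U_l$ for each $l$, and write $K_l=K_{\gamma_l}$.

In this section, ``for $e\gg0$'' means: for all $e$ beyond a bound \emph{independent of $M$}, and all $M$ satisfying \eqref{vanish} for that $e$. Every auxiliary choice in the proofs of Lemmas \ref{factor}--\ref{lowdepth} is made without reference to $M$ or $e$.

\begin{lemma}\label{factor}
Let $A$ be a one-dimensional quotient ring of $R$. Let $W\subseteq\prod_\gamma V_\gamma$, the product taken over the minimal primes of $A$, be the local ring of tuples whose entries all have the same residue. Fix $b\ge1$. For $e\gg0$ there is an $R$-algebra map $W\to\ee A$ taking the maximal ideal of $W$ into $\ee(\fm^bA)$.
\end{lemma}

\begin{proof}
The subring $A_{\rm red}$ of $W$ has finite colength and residue field $k$. So it contains a power of the maximal ideal of $W$, and $W^{p^a}\subseteq A_{\rm red}$ for some $a$. For large $e$, the $p^{e-a}$th power map of $A$ factors through $A_{\rm red}$. Compose these two maps.
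\end{proof}

\begin{lemma}\label{upper}
Let $\pi\colon X\to L$ be a map from a finitely generated module to a module of finite length. Let $\Delta$ be a finite set of curves such that each associated prime of $X$ lies in a member of $\Delta$. For $e\gg0$, the image of $T(\ee X)$ in $T(\ee L)=\ee L\otimes_kT(k)$ is contained in $\ee L\otimes_k\sum_{\gamma\in\Delta}K_\gamma$.
\end{lemma}

\begin{proof}
Suppose first that $X$ has a single associated prime $\gamma$, and that $\gamma\in\Delta$. Apply Lemma \ref{factor} to $A=R/\operatorname{ann}X$. For $e\gg0$, it makes $\ee X$ a finitely generated $V_\gamma$-module. A uniformizer acts as an element of $A$ outside $\gamma$, so $\ee X$ is free over $V_\gamma$. Also, $\ee X\to\ee L$ factors through $\ee X\otimes_{V_\gamma}k$ for $e\gg0$. The assertion now follows from the definition of $K_\gamma$.

In general, let $X^{(a)}$ be the direct sum over $\gamma\in\Delta$ of the images of the maps $X\to X_\gamma/\gamma^aX_\gamma$. Each nonzero summand is of the kind just treated. The kernels of $X\to X^{(a)}$ decrease and have zero intersection. By Chevalley's lemma, one of them lies in $\ker\pi$; fix such an $a$. By the Artin-Rees lemma there is $b$ such that the kernel of $X\to L'=X^{(a)}/\fm^bX^{(a)}$ also lies in $\ker\pi$. For $e\gg0$ both $\ee L'$ and $\ee L$ are $k$-vector spaces, so $\ee X\to\ee L$ factors $R$-linearly as
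$$\ee X\to\ee X^{(a)}\to\ee L'\to\ee L.$$
Apply the first case to each summand of $X^{(a)}$.
\end{proof}

\begin{lemma}\label{lift}
Let $\bx=x_1,\dots,x_{d-1}$ be elements of $\fm$. There is an integer $a$, independent of $e$ and $M$, such that the image of $T(\ee(R/(\bx^a)))\to T(\ee(R/(\bx)))$ lies in the image of $T(\ee R)$.
\end{lemma}

\begin{proof}
Let $C^{(a)}$ be the Koszul complex on $\bx^a=x_1^a,\dots,x_{d-1}^a$. These complexes form an inverse system whose maps are the identity in degree zero. For each $a$ there is $a'>a$ such that $C^{(a')}\to C^{(a)}$ is zero on homology in positive degrees \cite[Lemma 2.5]{Ha}. A composite of $d-1$ maps that are zero on homology, between complexes with homology in degrees $1,\dots,d-1$, is zero in $\sfD(R)$. So $\tau_{\ge1}C^{(a)}\to C^{(1)}$ is zero for some $a$, and the natural surjection factors in $\sfD(R)$ as
$$R/(\bx^a)\to C^{(1)}\to R/(\bx).$$
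The complex $C^{(1)}/R$ consists of free modules in degrees $1,\dots,d-1$. Hence $T(\ee(C^{(1)}/R))=0$ by \eqref{vanish}, and $T(\ee R)\to T(\ee C^{(1)})$ is onto.
\end{proof}

The key point is that $K_\gamma$ depends only on the component containing $\gamma$.

\begin{lemma}\label{constant}
If $\gamma\in U_l$ is a curve, then $K_\gamma=K_l$ for $e\gg0$.
\end{lemma}

\begin{proof}
Two irreducible components of $U$ that meet have a curve in common. So $\gamma$ is joined to $\gamma_l$ by a finite chain of curves in which consecutive members contain a common minimal prime. It therefore suffices to show that $K_\delta\subseteq K_\gamma$ for $e\gg0$ whenever two curves $\gamma,\delta$ contain a common minimal prime $P$.

By prime avoidance, choose $\bx=x_1,\dots,x_{d-1}$ in $\delta$ with $\dim R/(\bx)=1$, and let $a$ be as in Lemma \ref{lift}. Let $\fq$ be the $\delta$-primary component of $(\bx^a)$. Choose $f\notin\delta$ with $f\fq\subseteq(\bx^a)$, and choose $b$ such that $f$ has nonzero image $\overline f$ in $L=R/(\delta+\fm^b)$. For $e\gg0$, Lemma \ref{factor} gives maps
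$$V_\delta\to\ee(R/\fq)\xrightarrow{\ f\ }\ee(R/(\bx^a))\to\ee(R/(\bx))\to\ee L$$
whose composite kills the maximal ideal of $V_\delta$ and sends $1$ to $\overline f$. The image of $T(V_\delta)$ in $\ee L\otimes_kT(k)$ is thus $\overline f\otimes K_\delta$.

By Lemma \ref{lift} this lies in the image of $T(\ee R)$, hence in that of $T(\ee(R/P))$. Lemma \ref{upper}, with $X=R/P$ and $\Delta=\{\gamma\}$, now gives $\overline f\otimes K_\delta\subseteq\ee L\otimes_kK_\gamma$. As $\overline f\ne0$, we conclude that $K_\delta\subseteq K_\gamma$.
\end{proof}

\begin{lemma}\label{lower}
For $e\gg0$ one has $K_1\cap\dots\cap K_n\subseteq K$.
\end{lemma}

\begin{proof}
Choose $\bx=x_1,\dots,x_{d-1}$ with $\dim R/(\bx)=1$, and $a$ as in Lemma \ref{lift}. Let $W$ be the ring attached to $R/(\bx^a)$ in Lemma \ref{factor}. There is an exact sequence
$$0\to W\to k\oplus\prod_\gamma V_\gamma\to\prod_\gamma k\to0,$$
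where $\gamma$ runs through the minimal primes of $(\bx)$. By Lemma \ref{constant}, an element of $\bigcap_lK_l$ lies in each of these $K_\gamma$, and hence lifts to $T(W)$. The residue map of $W$ factors as $W\to\ee(R/(\bx^a))\to\ee(R/(\bx))\to k$. So the element lies in $K$, by Lemma \ref{lift}.
\end{proof}

\begin{lemma}\label{lowdepth}
If $\depth R_l<d$, then $K_l=T(k)$ for $e\gg0$.
\end{lemma}

\begin{proof}
Let $s=\depth R_l$, so $1\le s<d$. Choose an $R_l$-regular sequence $\bx=x_1,\dots,x_{s-1}$ in $\fm$. The module $Y=R_l/(\bx)$ has depth one, so there is a nonsplit extension
$$0\to Y\to X\to k\to0.$$
Then $X$ has positive depth, and its associated primes lie in $U_l$. By Lemmas \ref{upper} and \ref{constant}, the image of $T(\ee X)\to T(k)$ lies in $K_l$ for $e\gg0$. It remains to show that this map is onto.

Let $C$ be the Koszul complex on $\bx$ over $R$. The map $C\to Y$ is a quasi-isomorphism on $U_l$, and $Y$ vanishes on the open set $U\setminus U_l$. Hence $\hh^0(U,C)\to\hh^0(U,Y)$ is onto, and so is $\hh^1_\fm(C)\to\hh^1_\fm(Y)$. Since $\hh^1_\fm(-)=\varinjlim\Ext^1_R(R/\fm^a,-)$, there is an $a$ such that the composite
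$$R/\fm^a\to k\to Y[1]$$
factors through $C[1]$ in $\sfD(R)$; here the second map is the class of the extension.

The complex $C[1]$ consists of free modules in degrees $1,\dots,s$, so $T(\ee C[1])=0$ by \eqref{vanish}. For $q\ge a$, the map $\ee(R/\fm^a)\to k$ is a split surjection. It follows that the connecting map $T(k)\to T(\ee Y[1])$ is zero, as required.
\end{proof}

\begin{theorem}\label{injective}
Assume that $R$ is Cohen-Macaulay, or that $\depth R_l<d$ for all $l$. There is an integer $e_0$ such that, for each $e\ge e_0$, every module $N$ with $\Ext^i_R(\ee R,N)=0$ for $1\le i\le d-1$ has finite injective dimension.
\end{theorem}

\begin{proof}
Put $S=\ee R$ and $M=N^{\vv}$, so that \eqref{vanish} holds. If $R$ is Cohen-Macaulay, then $U$ is connected, and we fix a finite set $\Delta$ of curves such that each associated prime of $R$ lies in one of them. By Lemmas \ref{constant}, \ref{lower} and \ref{lowdepth}, for $e\gg0$ we have
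\begin{equation}\label{cases}
\begin{cases}K_\gamma\subseteq K\text{ for all }\gamma\in\Delta&\text{if $R$ is Cohen-Macaulay,}\\ K=T(k)&\text{otherwise.}\end{cases}
\end{equation}
Let $J$ be a minimal injective resolution of $N$, and put $F=J^{\vv}$. By Proposition \ref{general} with $r=d-1$ and Remark \ref{facts}(c), $J^d$ is $\fm$-torsion for $e\gg0$.

Let $Q\subseteq\Soc J^d=\Ext^d_R(k,N)$ be the kernel of $\Ext^d_R(k,N)\to\Ext^d_R(S,N)$. By duality, $T(k)/K=Q^{\vv}$. Let $J'\subseteq J^d$ be an injective hull of $Q$ and $\rho\colon J^d\to J'$ a retraction. Consider the complex
$$I=\big(0\to J^0\to\cdots\to J^{d-1}\xrightarrow{\rho\partial}J'\to0\big).$$
As $d\ge2$, we have $\hh^0(I)=N$. By Lemma \ref{descent}, the theorem follows from the two claims below.

\smallskip
{\it Claim 1:} $\Hom_R(S,I)$ is exact in degrees $1,\dots,d-1$.

Let $B$ be the $S$-module of coboundaries in $\Hom_R(S,J^d)$. The socle of $\Hom_R(S,J^d)$ over $S$ is $\Hom_R(k,J^d)$, and it meets $B$ in $Q$. Since $B$ is $\fm$-torsion and $\rho$ is injective on $Q$, the map $\Hom_R(S,\rho)$ is injective on $B$. So $\Hom_R(S,I)$ and $\Hom_R(S,J)$ have the same cohomology in degrees less than $d$.

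\smallskip
{\it Claim 2:} $\Hom_R(S,J^{d-1})\to\Hom_R(S,J')$ is onto.

If $K=T(k)$ then $J'=0$, so we may assume that $R$ is Cohen-Macaulay. View $G=(J')^{\vv}$ as a summand of $F_d$ by means of $\rho^{\vv}$. We must show that $S\otimes G\to S\otimes F_{d-1}$ is injective. Note that $k\otimes G=Q^{\vv}$ is a complement to $K$ in $k\otimes F_d=T(k)$.

Let $\gamma\in\Delta$, let $u$ be a uniformizer of $V_\gamma$, and let $Z$ be the kernel of $V_\gamma\otimes G\to V_\gamma\otimes F_{d-1}$. The image of $Z$ in $k\otimes F_d$ lies in $K_\gamma\cap(k\otimes G)$, which is zero by \eqref{cases}. So $Z\subseteq u(V_\gamma\otimes G)$. As $u$ is regular on $V_\gamma\otimes F_{d-1}$, we get $Z=uZ$, and $Z=0$ by Remark \ref{facts}(e).

Localizing, we see that $L\otimes G\to L\otimes F_{d-1}$ is injective when $L$ is the residue field of $R_\gamma$. By flatness and induction on length, the same holds for every $R_\gamma$-module $L$ of finite length, and in particular for $L=S_\gamma/\gamma^aS_\gamma$. By flatness again, it holds when $L$ is the image of $S$ in $S_\gamma/\gamma^aS_\gamma$.

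Now $S\otimes G$ is a product of copies of $S$. By the above, each coordinate of an element of the kernel of $S\otimes G\to S\otimes F_{d-1}$ vanishes in $S_\gamma/\gamma^aS_\gamma$ for all $a$ and all $\gamma\in\Delta$. It thus vanishes in each $S_\gamma$, and is zero by the choice of $\Delta$.
\end{proof}

We now return to arbitrary local rings.

\begin{proof}[Proof of Theorem \ref{main}]
If $\fd_RM<\infty$, then $\Tor_i^R(\ee R,M)=0$ for all $e\ge1$ and all $i>\sup\hh_*(M)$, by \cite[Theorem 1.1]{DIM}. So (a) implies (b).

Assume (b). Let $P$ be a semi-free resolution of $M$ and $C=\coker(P_t\to P_{t-1})$. Then $\Tor_i^R(-,C)\cong\Tor^R_{i+t-1}(-,M)$ on modules for $i\ge1$, and $\fd_RM$ is finite if $\fd_RC$ is \cite[2.4.F]{AF}. So we may assume that $M$ is a module and $t=1$. Let $N$ be the Matlis dual over $R'$ of $M\otimes_RR'$. By Remark \ref{facts}, $\Ext^i_{R'}(\ee R',N)=0$ for $1\le i\le r$, and it suffices to show that $\id_{R'}N<\infty$. If $r=\max\{1,d\}$, this follows from Proposition \ref{general}.

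Otherwise $d\ge2$ and $R$ is not exceptional, and we check that Theorem \ref{injective} applies to $R'$. Suppose $\depth R'_l=d$ for some $l$. By Lemma \ref{components}, the component $U'_l$ is the preimage of an open and closed set $U_0\subseteq\widetilde U$. Let $I$ be the kernel of $\widetilde R\to\Gamma(U_0,\mathcal O)$. Then $I/I^2$ has finite length. By flat base change $R'_l=R'/IR'$, so $\widetilde R/I$ is Cohen-Macaulay of dimension $d$. As $R$ is not exceptional, $I=0$, and $R'$ is Cohen-Macaulay.
\end{proof}

\begin{corollary}
Let $R$ be $F$-finite, and let $r$ and $e_0$ be as in Theorem \ref{main}. If $N$ is a module with $\Ext^i_R(\ee R,N)=0$ for $r$ consecutive positive values of $i$ and one $e\ge e_0$, then $\id_RN<\infty$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to $N^{\vv}$ and use Remark \ref{facts}(a).
\end{proof}

\begin{corollary}\label{fg}
Let $R$ be any local ring of dimension $d\ge3$. For all sufficiently large $e$, every finitely generated module $M$ with $\Tor_i^R(\ee R,M)=0$ for $d-1$ consecutive positive values of $i$ has finite projective dimension.
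\end{corollary}

\begin{proof}
If $R$ is exceptional, then $\depth R+1\le2\le d-1$, and the theorem of Koh and Lee quoted in the introduction applies. Otherwise use Theorem \ref{main}.
\end{proof}

\section{The exceptional case and lower bounds}

Top local cohomology modules of Cohen-Macaulay quotients were used in \cite[Section 4]{CIM} to produce gaps in $\Tor^R_*(k,-)$. They do the same for Frobenius.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $A=\widetilde R$, let $I$ be an ideal showing that $R$ is exceptional, and put
$$M=\hh^d_\fm(A/I)\simeq\RG(A/I)[d].$$
Then $\Tor_i^R(k,M)\cong\Tor_i^A(\kappa,M)\cong\Tor^A_{i-d}(\kappa,A/I)$. The module $A/I$ has depth $d$ and is not free, so it has infinite projective dimension by the Auslander-Buchsbaum formula. Hence $\fd_RM=\infty$.

At each nonmaximal prime, $A/I$ is zero or agrees with $A$. So the natural map $\ee A\lotimes_AA/I\to\ee(A/I)$ is a quasi-isomorphism on the punctured spectrum. It is also onto on $\hh_0$. Its fiber therefore has $\fm$-torsion homology, in nonnegative homological degrees, and so has no local cohomology in positive degrees. For $1\le i\le d-1$ we obtain
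$$\Tor_i^A(\ee A,M)\cong\hh^{d-i}_\fm(\ee A\lotimes_AA/I)\cong\hh_\fm^{d-i}(\ee(A/I))=0.$$

Finally, let $C$ be the cone of $\ee R\otimes_RA\to\ee A$. This is a map of flat $\ee R$-modules. Modulo the maximal ideal of $\ee R$ it becomes $\ee k\otimes_k\kappa\to\ee\kappa$, which is bijective since $\kappa/k$ is separable algebraic. Hence $\RG C\simeq0$, and so $C\lotimes_AM\simeq0$. Thus $\Tor_i^R(\ee R,M)\cong\Tor_i^A(\ee A,M)$ for all $i$.
\end{proof}

In dimension two the failure can be seen on a cyclic module. So Corollary \ref{fg} does not extend to $d=2$, and the number $\depth R+1$ of Koh and Lee cannot be replaced by $\depth R$ for all rings of positive depth.

\begin{example}
Let $R=k[[x,y,u,v]]/((x,y)\cap(u,v))$ and $M=R/(x+u,y+v)$. Restricting to the two planes, one sees that for every $e\ge0$ the relations on $x^q+u^q,\ y^q+v^q$ are generated by $(-y^q,x^q)$ and $(-v^q,u^q)$. Thus $\Tor_1^R(\ee R,M)=0$ for all $e$. But $\pd_RM\ge2>\depth R$, so $\pd_RM=\infty$.
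\end{example}

For part (b) we use Veronese rings, over which one vanishing Tor was found in \cite[Section 3]{DLM}.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Let $L_j\subseteq k[[y_1,\dots,y_d]]$ consist of the series all of whose terms have degree congruent to $j$ modulo $d$. The ring $R=L_0$ is a Gorenstein isolated singularity. Each $L_j$ is maximal Cohen-Macaulay and is invertible on the punctured spectrum, and $L_1$ is not free. As $R$ is Gorenstein, there is an exact sequence
$$0\to L_1\to P_{d-1}\to\cdots\to P_0\to M\to0$$
with the $P_i$ finitely generated free and $M$ maximal Cohen-Macaulay. Then $\pd_RM=\infty$, and $M$ is free on the punctured spectrum. So the modules $\Tor_i^R(\ee R,M)$ with $i\ge1$ are $\fm$-torsion. The complex $\RG(\ee R\otimes_RP)$ has homology only in negative homological degrees. Hence, for $i\ge1$,
$$\Tor_i^R(\ee R,M)\cong\hh_i\big(\RG(\ee R\lotimes_RM)\big)\cong\hh^{d-i}_\fm(\ee R\lotimes_RL_1).$$
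The map $\ee R\lotimes_RL_1\to\ee L_q$ given by $a\otimes f\mapsto af^q$ is a quasi-isomorphism on the punctured spectrum. For $2\le d-i\le d-1$, the last module displayed is therefore $\hh_\fm^{d-i}(\ee L_q)=0$.
\end{proof}

\section{The case of small exponents}

Fix $q=p^e$ and an algebraically closed field $k$, and put $m=q+1$. For a matrix $A$, let $A^{[q]}$ be obtained by raising each entry to the $q$th power. We construct matrices $A,B$ over an Artinian ring with $AB=0$ and $\ker A^{[q]}=\im B^{[q]}$. The ring is graded. It agrees with a Segre product in low degrees, then with the coordinate ring of a finite set of points, and its top degrees are defined by duality.

We need an interpolation lemma. Its proof is the stationarity argument of Blomenhofer and Casarotti \cite[Section 3]{BC}, who trace it to {\AA}dlandsvik and Nenashev.

\begin{lemma}\label{interpolation}
Let $E$ be a $\mathrm{GL}_{m+1}$-equivariant bundle of rank $m$ on $\mathbb P^m$ such that the stabilizer of a point acts irreducibly on the fiber. If $H=\hh^0(E)$ has dimension at least $m(s+m)$, then $H\to\bigoplus_{i=1}^sE_{y_i}$ is onto for general points $y_1,\dots,y_s$.
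\end{lemma}

\begin{proof}
By irreducibility $H$ generates $E$, so each $E_y^*$ is a subspace of $H^*$. Fix $y$, and set
$$\phi(y_1,\dots,y_n)=E_y^*\cap\sum_{i=1}^nE_{y_i}^*.$$
Let $a_n$ be the dimension of this space for general $y_i$. It is nondecreasing in $n$ and does not depend on $y$.

Suppose $0<a_n=a_{n+1}$. Then $\phi(y_1,\dots,y_n)$ is unchanged when one point is replaced by another general point, and hence when all of them are. So $\phi$ is constant on a dense open set. Its value there is invariant under the stabilizer of $y$, whence $a_n=m$.

Thus, if $a_{s-1}>0$, then $a_n=m$ for $n=s+m-2$. In that case a general sum $\sum_{i=1}^nE_{y_i}^*$ contains $E_y^*$ for general $y$, and so equals $H^*$. This contradicts the bound on $\dim H$. Hence $a_{s-1}=0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
{\it Step 1: One factor.} Let $Y$ be the torus with coordinates $t,z_0,\dots,z_m$, and put $x_a=z_at^a$ for $0\le a\le m$. These functions are algebraically independent, so they define a dominant map $Y\to\mathbb P^m$. Let $S_i$ be the space of forms of degree $i$ in the $x_a$, and $h_i=\binom{i+m}{m}$ its dimension.

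Let $\mathsf a=(x_0,\dots,x_m)$ and $\mathsf b$ be the first two Koszul differentials on the $x_a$. Since $x_0^q,\dots,x_m^q$ is a regular sequence in $k[x_0,\dots,x_m]$, the space
$$Z_i=\ker\big(\mathsf a^{[q]}\colon S_i^{m+1}\to S_{i+q}\big)$$
consists of the images under $\mathsf b^{[q]}$ of the vectors with entries in $S_{i-q}$. For large $j$,
$$\dim Z_{j+1}\ge(m+1)h_{j+1}-h_{j+1+q}=mh_j+\frac{(m-q)j^{m-1}}{(m-1)!}+O(j^{m-2}),$$
which exceeds $m(h_j+1+m)$. Now $Z_{j+1}$ is the space of sections of the $e$th Frobenius pullback of $\Omega_{\mathbb P^m}(1)$, twisted by $\mathcal O(j+1)$, and Lemma \ref{interpolation} applies to this bundle. So for large $j$ there is a set $\Sigma_0\subset Y$ of $h_j+1$ points such that
\begin{equation}\label{onto}
Z_{j+1}\to\bigoplus_{y\in\Sigma_0}\ker\mathsf a^{[q]}(y)\quad\text{is onto.}
\end{equation}

For a large integer $\ell$ and $n\ge0$, define spaces of functions on $Y$ by
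\begin{align*}
\Gamma_n&=\langle t^cz^u\mid 0\le c<m(n+1),\ |u|=\ell+n\rangle,\\
\Gamma'_n&=\langle t^cz^u\mid 0\le c<m(n+1)+q,\ |u|=\ell+n+q\rangle,\\
\Gamma''&=x_0^q\Gamma_0+\dots+x_m^q\Gamma_0,
\end{align*}
where $u\in\mathbb N^{m+1}$. Note that $S_i\Gamma_n\subseteq\Gamma_{n+i}$. Consider the map
$$\theta\colon\Gamma_n^{m+1}\to(\Gamma_n')^m,\qquad(f_a)_a\mapsto\big(z_{a+1}^qt^qf_a-z_a^qf_{a+1}\big)_{0\le a<m}.$$
Up to units, its rows are among the rows of the transpose of $\mathsf b^{[q]}$. It is injective for $0\le n<q$. Indeed, an element of the kernel satisfies $z_0^qf_m=z_m^qt^{mq}f_0$, while $f_m$ has degree less than $mq$ in $t$. So $f_0=0$, and then every $f_a=0$.

For $0\le n<q$ we have $\dim\Gamma'_n\le\alpha:=q(m+1)h_{\ell+2q}$. Since $m\ge q$, the space $\Gamma''$ contains every $t^cz^u$ with $0\le c<m(q+1)$, $|u|=\ell+q$ and all $u_a\ge q$. So $\dim\Gamma''\ge\beta:=m(q+1)h_{\ell-mq}$.

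As $\ell\to\infty$, the ratio $\beta/\alpha$ tends to a limit greater than one, whereas $h_{j+1}/h_j\to1$ as $j\to\infty$. We can therefore fix $\ell$ and $j\ge q$ such that \eqref{onto} holds and $\alpha\le h_j<\beta$. Then fix $N\ge2$ so large that
$$P:=(h_j+1)^{N-1}\ge h_j^{N-1}h_{j+q}.$$

\smallskip
{\it Step 2: The matrices and the points.} We regard $N$-fold tensor products of functions on $Y$ as functions on $Y^N$, and set $C_i=S_i^{\otimes N}$. Let $\mathsf c$ be the matrix obtained by stacking $x_0\mathrm{Id},\dots,x_m\mathrm{Id}$, where $\mathrm{Id}$ has size $m+1$. Form the Kronecker products
$$B=\mathsf b\otimes\dots\otimes\mathsf b,\qquad A_l=\mathsf c\otimes\dots\otimes\mathsf a\otimes\dots\otimes\mathsf c,$$
with $\mathsf a$ in position $l$, and let $A$ be obtained by stacking $A_1,\dots,A_N$. Then $A$ and $B$ have entries in $C_1$, and $AB=0$. At a point $\sigma=(y_1,\dots,y_N)$ of $Y^N$,
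\begin{equation}\label{pointwise}
K_\sigma:=\ker A^{[q]}(\sigma)=\bigotimes_l\ker\mathsf a^{[q]}(y_l)=\im B^{[q]}(\sigma).
\end{equation}

Let $\Sigma$ be a set of $P$ general points of $Y^N$, and let $D=k^\Sigma$ be its ring of functions. Restriction to $\Sigma$ has the following properties.
\begin{enumerate}[(i)]
\item It is injective on $C_i$ and on each $S_i\otimes\dots\otimes S_{i+q}\otimes\dots\otimes S_i$ for $i\le j$, and on $(\Gamma_n')^{\otimes N}$ for $0\le n<q$.
\item It maps each $\Gamma''\otimes\dots\otimes\Gamma_0\otimes\dots\otimes\Gamma''$ onto $D$.
\item It maps $Z_i^{\otimes N}$ onto $\bigoplus_{\sigma\in\Sigma}K_\sigma$ for all $i>j$.
\end{enumerate}
Indeed, a finite-dimensional space of functions on an irreducible variety restricts with maximal rank to general points. The spaces in (i) have dimension at most $P$, and those in (ii) have dimension at least $P$. For $i=j+1$, property (iii) is an open condition, and by \eqref{onto} it holds for any $P$ distinct points of $\Sigma_0^N$. For larger $i$, multiply by powers of the nowhere vanishing function $x_0^{\otimes N}$.

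\smallskip
{\it Step 3: A ring of dimension one.} Let $\Lambda$ be the graded ring with $\Lambda_i=C_i\subseteq D$ for $0\le i\le j$ and $\Lambda_i=D$ for $i>j$, with multiplication taken in $D$. We claim that $\ker A^{[q]}=\im B^{[q]}$ over $\Lambda$.

Let $v$ be a vector with entries in $\Lambda_i$ such that $A^{[q]}v=0$. Then $v(\sigma)\in K_\sigma$ for all $\sigma\in\Sigma$. If $i>j$, then $v$ comes from $Z_i^{\otimes N}$ by (iii). If $i\le j$, then $v\in(S_i^{m+1})^{\otimes N}$. Applying $\mathsf a^{[q]}$ in any one position gives a vector that vanishes on $\Sigma$, and so is zero by (i). Hence $v\in Z_i^{\otimes N}$ again. The claim follows, because $Z_i^{\otimes N}$ consists of the images under $B^{[q]}$ of the vectors with entries in $C_{i-q}$.

\smallskip
{\it Step 4: The Artinian ring.} Define subspaces $G_n\subseteq D$ as follows: $G_n=0$ for $n<0$, $G_n$ is the restriction of $\Gamma_n^{\otimes N}$ for $0\le n<q$, and $G_n=D$ for $n\ge q$. Then $\Lambda_iG_n\subseteq G_{n+i}$. Put $\nu=j+3q$, and let $I_i$ be the orthogonal complement of $G_{\nu-i}$ under the pairing $\sum_\sigma f(\sigma)g(\sigma)$ on $D$. Then $I=\bigoplus I_i$ is an ideal of $\Lambda$, with $I_i=0$ for $i\le j+2q$ and $I_i=D$ for $i>\nu$. Thus $R=\Lambda/I$ is an Artinian local ring.

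We claim that $\ker A^{[q]}=\im B^{[q]}$ over $R$. Let $A$ have size $b_0\times b_1$ and $B$ size $b_1\times b_2$. We must show that
$$R_{i-q}^{b_2}\xrightarrow{B^{[q]}}R_i^{b_1}\xrightarrow{A^{[q]}}R_{i+q}^{b_0}$$
is exact for all $i$. For $i\le j+q$ this is Step 3. For $i>j+q$, put $n=\nu-i$. The $k$-dual of the sequence is
$$G_{n-q}^{b_0}\to G_n^{b_1}\to G_{n+q}^{b_2},$$
with maps the transposes of $A^{[q]}$ and $B^{[q]}$. There is nothing to prove if $n<0$.

Suppose $0\le n<q$, and let $f\in(\Gamma_n^{m+1})^{\otimes N}$ represent an element of the kernel of the second map. Then $\theta^{\otimes N}f$ vanishes on $\Sigma$, so it is zero by (i). As $\theta$ is injective, $f=0$.

Suppose $n\ge q$. By \eqref{pointwise}, the kernel of the second map is
$$\bigoplus_\sigma K_\sigma^\perp=\sum_l\bigoplus_\sigma\im A_l^{[q]}(\sigma)^{\mathsf T}.$$
The transpose of $A_l^{[q]}$ maps the vectors with entries in $\Gamma_0^{\otimes N}$ onto
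$$(\Gamma'')^{m+1}\otimes\dots\otimes(\mathsf a^{[q]})^{\mathsf T}\Gamma_0\otimes\dots\otimes(\Gamma'')^{m+1}.$$
By (ii), this space restricts onto $\bigoplus_\sigma\im A_l^{[q]}(\sigma)^{\mathsf T}$. This proves exactness for $n=q$, and multiplying by powers of $x_0^{\otimes N}$ proves it for $n>q$.

\smallskip
{\it Step 5: The module.} Let $M$ be the cokernel of $A$ over $R$. Since $R_1=C_1$, the kernel of $A$ is zero in degree zero, and the columns of $B$ are linearly independent elements of it of degree one. So $M$ has a minimal free resolution whose first two differentials are $A$ and a block matrix $(B\ \ B')$. Step 4 gives $\Tor_1^R(\ee R,M)=0$.

If $\Tor_2^R(\ee R,M)$ were zero, every vector in $\ker B^{[q]}$ would have its entries in $\fm^{[q]}$. Write $\epsilon_{ab}$ for the basis indexing the columns of $\mathsf b$. The vector
$$(x_0^q\epsilon_{12}-x_1^q\epsilon_{02}+x_2^q\epsilon_{01})\otimes(x_0^{q-1}x_1\epsilon_{01})^{\otimes(N-1)}$$
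lies in $\ker B^{[q]}$. One of its entries is a monomial in $R_q=C_q$ that is not a $q$th power. But the degree $q$ part of $\fm^{[q]}$ is spanned by the $q$th powers of the monomials in $C_1$. Hence $\Tor_2^R(\ee R,M)\ne0$.
\end{proof}

\begin{remark}
Let $\Lambda'$ be the localization of $\Lambda$ at its homogeneous maximal ideal. It is a reduced local ring of dimension one. By Step 3, the cokernel $M'$ of $A$ over $\Lambda'$ satisfies $\Tor_1^{\Lambda'}(\ee\Lambda',M')=0$. Its projective dimension is at least two, hence infinite. So a lower bound on $e$ is also needed in the Cohen-Macaulay part of \cite[Theorem 1.1]{FM}, even for reduced rings. Adjoining two power series variables to the Artinian ring $R$ and using Remark \ref{facts}(b) shows that it is needed in Theorem \ref{main} for $d=2$ as well. We have no such example with $d\ge3$.
\end{remark}

\end{document}
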